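\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\EQ}{\mathbb{E}_Q}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ber}{\mathsf{Bernoulli}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{From R\'enyi to Approximate Differential Privacy:\\ A Short Proof of the Optimal Conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asoodeh, Liao, Calmon, Kosut, and Sankar expressed the optimal conversion from R\'enyi differential privacy (RDP) to approximate differential privacy (DP) as a minimization in one variable. We prove their formula directly from the definitions, by applying Jensen's inequality to a test that has been scaled to meet the DP constraint with equality. No joint-range theorem, two-variable optimization, or differentiation is needed. Their closed-form conversion rules, whose existing proofs are considerably longer, follow in a few more lines and in a slightly stronger form. The formula concerns ordered pairs of distributions. We show that for a symmetric neighboring relation it is valid but not always optimal, and that shortening the interval of minimization makes it optimal.
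\end{abstract}

\section{Introduction}

Private iterative algorithms are commonly analyzed with R\'enyi differential privacy (RDP) \cite{Mironov}, whose parameter adds up under composition, while their guarantees are reported in terms of $(\eps,\delta)$-differential privacy (DP) \cite{DMNS,DKMMN}. The moments accountant \cite{Abadi} is the best-known example. Such an analysis ends with a conversion, and any slack in the conversion has to be paid for with extra noise.

Asoodeh et al.\ \cite{ALCKS} determined the largest R\'enyi divergence of order $\alpha$ between two distributions that still enforces the $(\eps,\delta)$-DP inequality. Their main theorem \cite[Theorem 3]{ALCKS} gives this threshold as a minimum over one real variable. From it they derived closed-form bounds \cite[Theorem 4]{ALCKS} and an explicit rule for $\eps$ \cite[Lemma 1]{ALCKS}. We reprove all three results, for the full range of parameters, using two observations.
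\begin{itemize}
\item \emph{Scaling the test.} If an event $A$ satisfies $P(A)-e^\eps Q(A)\geq\delta$, then a suitable multiple of its indicator is a randomized test that satisfies this constraint with equality. The acceptance probabilities of that test already lie on the line segment over which the formula minimizes. Jensen's inequality then gives the main theorem.
\item \emph{Clipping the likelihood ratio.} Above $e^\eps$, we replace the function $t\mapsto t^\alpha$ by its tangent line. This gives one inequality that implies the laborious parts of both closed-form results.
\end{itemize}

One point about the statement needs care. The quantity computed in \cite[Appendices A and B]{ALCKS} is the minimum of $D_\alpha(P\|Q)$ over \emph{ordered} pairs $(P,Q)$, and this is the content of our Theorem~\ref{thm:main}. The resulting conversion holds for every mechanism. In \cite{ALCKS} this quantity is also identified with the optimal threshold for mechanisms. When the neighboring relation is symmetric, however, RDP bounds $D_\alpha(Q\|P)$ as well, and the identification can fail. Theorem~\ref{thm:sym} gives the exact threshold in that case, so both readings of the statement are settled.

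\subsection{Related Work}

The proof in \cite{ALCKS} passes to Bernoulli distributions through the joint-range theorem of Harremo\"es and Vajda \cite{HV} and identifies the convex hull of the binary range. It then differentiates to show that the constraint in the resulting two-variable problem is active. The first two steps can be replaced by data processing, as in \cite[Appendix A]{ALCKS}, which adapts an argument of Sason \cite[Lemma 2]{SasonRenyi}. The same reduction underlies the $2$-cuts of Balle et al.\ \cite{Balle} and the RDP privacy regions of Zhu et al.\ \cite[Appendix F]{Zhu} and Riess et al.\ \cite{Riess}. The shortest earlier route to the formula that we know is therefore data processing followed by the analysis of the two-variable problem. Our Jensen step is the usual proof of data processing, and randomizing a test to attain a prescribed value is familiar from the Neyman--Pearson lemma. What we add is a choice of test for which the two-variable problem never arises.

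The saving is larger for the closed-form results, which consist of two bounds. The first is also due to Balle et al.\ \cite[Theorem 21]{Balle} and Canonne et al.\ \cite{CKS}. It has short proofs, and we keep the one in \cite[Appendix C]{ALCKS}. The second is obtained in \cite[Appendices C and D]{ALCKS} by two linearizations in $\delta$ and a study of the derivatives of eight auxiliary functions. Sato's recent Isabelle/HOL formalization \cite{Sato} notes the difficulty of this proof and reuses its estimates. We replace it by the clipping argument and Bernoulli's inequality. Splitting a likelihood ratio at a threshold and applying Jensen's inequality is an old idea: it underlies the Bretagnolle--Huber inequality \cite{BH} and its extensions to $f$-divergences by Br\"ocker \cite{Brocker} and Sason \cite{SasonF}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:main} states the optimal conversion and its closed-form consequences, and Section~\ref{sec:sym} treats symmetric neighboring relations. The appendices contain complete proofs, none of which uses a result of the papers above. Appendix~\ref{app:main}, which proves the main theorem, does not depend on the other appendices.

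\subsection{Notation}
Logarithms are natural, $\bar a\coloneqq1-a$, and $(a)_+\coloneqq\max\{a,0\}$. Throughout, $\alpha>1$, $\eps\geq0$, and $\lambda\coloneqq e^\eps$. Unless stated otherwise, $\delta\in(0,1)$. Distributions are defined on a fixed measurable space with at least one nontrivial event, so that Bernoulli distributions can be realized on it. If $P\ll Q$, we write $L\coloneqq\dd P/\dd Q$.

\section{Preliminaries and Problem Setup}\label{sec:prelim}

The R\'enyi divergence is $D_\alpha(P\|Q)\coloneqq\frac{1}{\alpha-1}\log\EQ[L^\alpha]$ if $P\ll Q$, and is infinite otherwise. Its value for $P=\Ber(p)$ and $Q=\Ber(q)$, with $0<q<1$, is
\[
d_\alpha(p\|q)\coloneqq\frac{1}{\alpha-1}\log\big(p^\alpha q^{1-\alpha}+\bar p^\alpha\bar q^{1-\alpha}\big).
\]
The hockey-stick divergence is
\begin{equation}\label{eq:hs}
\sE_\lambda(P\|Q)\coloneqq\max_A\,\big[P(A)-\lambda Q(A)\big],
\end{equation}
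where the maximum over events is attained at a positive set of the signed measure $P-\lambda Q$.

\begin{defn}
Let $\calM$ be a mechanism with output distribution $\calM_x$ on the dataset $x$, and let $\sim$ be a neighboring relation. Then $\calM$ is
\begin{itemize}
\item $(\eps,\delta)$-DP if $\sE_\lambda(\calM_x\|\calM_{x'})\leq\delta$ whenever $x\sim x'$;
\item $(\alpha,\gamma)$-RDP if $D_\alpha(\calM_x\|\calM_{x'})\leq\gamma$ whenever $x\sim x'$.
\end{itemize}
\end{defn}

Both conditions are imposed on each ordered pair of neighbors. Hence $(\alpha,\gamma)$-RDP implies $(\eps,\delta)$-DP, whatever the relation $\sim$ is, provided that
\begin{equation}\label{eq:imp}
D_\alpha(P\|Q)\leq\gamma\ \Longrightarrow\ \sE_\lambda(P\|Q)\leq\delta\qquad\text{for all }P,Q.
\end{equation}
When the relation consists of a single ordered pair of distinct datasets, \eqref{eq:imp} is also necessary. Let $\gamma_\alpha^\eps(\delta)$ be the supremum of the $\gamma\geq0$ for which \eqref{eq:imp} holds, and let $\eps_\alpha^\delta(\gamma)$ be the infimum of the $\eps\geq0$ for which it holds.

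\medskip
\noindent\textbf{Question One:} \textit{What is $\gamma_\alpha^\eps(\delta)$, and how can it be bounded in closed form?}

\medskip
\noindent\textbf{Question Two:} \textit{How does the threshold change if $\sim$ is known to be symmetric?}

\section{The Optimal Conversion and Its Closed-Form Bounds}\label{sec:main}

For $p\in(\delta,1]$, define
\[
q_p\coloneqq\frac{p-\delta}{\lambda}\in(0,1),\qquad
h(p)\coloneqq p^\alpha(p-\delta)^{1-\alpha}+\bar p^\alpha(\lambda-p+\delta)^{1-\alpha}.
\]
Substitution gives
\begin{equation}\label{eq:dh}
d_\alpha(p\|q_p)=\eps+\frac{1}{\alpha-1}\log h(p).
\end{equation}
The function $h$ is continuous and tends to infinity as $p\downarrow\delta$. It therefore has a minimum on $(\delta,1]$, which equals its infimum on $(\delta,1)$. The formula in \cite{ALCKS} uses the open interval. We include the endpoint because it is the minimizer when $\alpha\delta\geq1$.

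\begin{thm}[{\cite[Theorem 3]{ALCKS}}]\label{thm:main}
For $\alpha>1$, $\eps\geq0$, and $\delta\in(0,1)$, let
\begin{equation}\label{eq:Gamma}
\Gamma\coloneqq\eps+\frac{1}{\alpha-1}\log\min_{p\in(\delta,1]}\Big[p^\alpha(p-\delta)^{1-\alpha}+\bar p^\alpha(e^\eps-p+\delta)^{1-\alpha}\Big].
\end{equation}
Then \eqref{eq:imp} holds if and only if $\gamma\leq\Gamma$, and
\[
\gamma_\alpha^\eps(\delta)=\min\big\{D_\alpha(P\|Q):\ \sE_{e^\eps}(P\|Q)\geq\delta\big\}=\Gamma.
\]
\end{thm}

The proof is in Appendix~\ref{app:main}. An event that witnesses $\sE_\lambda(P\|Q)\geq\delta$ gives a point $(P(A),Q(A))$ on or beyond the line $p-\lambda q=\delta$. Scaling its indicator moves this point toward the origin until it reaches the line, where \eqref{eq:dh} applies.

We turn to closed forms. With $\zeta_\alpha\coloneqq\frac1\alpha\big(1-\frac1\alpha\big)^{\alpha-1}$, the two bounds of \cite[Theorem 4]{ALCKS} are
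\[
g\coloneqq\eps-\frac{1}{\alpha-1}\log\frac{\zeta_\alpha}{\delta},\qquad
f\coloneqq\eps+\frac{1}{\alpha-1}\log\bigg((e^\eps-\alpha\delta)\Big(\frac{1-\delta}{e^\eps-\delta}\Big)^{\alpha}+\alpha\delta\bigg).
\]
Clipping produces a simpler quantity in place of $f$, namely
\[
k\coloneqq\frac{1}{\alpha-1}\log\Big(\bar\delta^{\alpha}+\alpha\delta\,e^{(\alpha-1)\eps}\Big).
\]

\begin{thm}\label{thm:closed}
For $\alpha>1$ and $\eps\geq0$, we have $\gamma_\alpha^\eps(0)=0$ and
\begin{align*}
\gamma_\alpha^\eps(\delta)&=\eps-\log(1-\delta)&&\text{if }\alpha\delta\geq1,\\
\gamma_\alpha^\eps(\delta)&\geq\max\{g,k\}\geq\max\{g,f\}&&\text{if }0<\alpha\delta<1.
\end{align*}
\end{thm}

This contains \cite[Theorem 4]{ALCKS} and is proved in Appendix~\ref{app:closed}. Both $g\geq\gamma$ and $k\geq\gamma$ can be solved exactly for $\eps$, so no further approximation is needed to obtain a conversion rule.

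\begin{cor}\label{cor:eps}
Let $\gamma\geq0$. If $\alpha\delta\geq1$, then $\eps_\alpha^\delta(\gamma)=(\gamma+\log(1-\delta))_+$. If $0<\alpha\delta<1$, then
\begin{equation}\label{eq:eps}
\eps_\alpha^\delta(\gamma)\leq\frac{1}{\alpha-1}\bigg(\log\min\bigg\{\frac{\zeta_\alpha e^{(\alpha-1)\gamma}}{\delta},\ \frac{e^{(\alpha-1)\gamma}-\bar\delta^{\alpha}}{\alpha\delta}\bigg\}\bigg)_+.
\end{equation}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, \eqref{eq:imp} holds exactly when $\gamma\leq\gamma_\alpha^\eps(\delta)$. Insert the expressions of Theorem~\ref{thm:closed} and solve for $\eps\geq0$.
\end{proof}

\begin{remark}
Bernoulli's inequality $\bar\delta^\alpha\geq1-\alpha\delta$ shows that the second entry of the minimum in \eqref{eq:eps} is at most $1+\frac{e^{(\alpha-1)\gamma}-1}{\alpha\delta}$. This replacement gives \cite[Lemma 1]{ALCKS}, including the identity $\eps_\alpha^\delta(0)=0$.
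\end{remark}

\section{Symmetric Neighboring Relations}\label{sec:sym}

We now answer Question Two. That symmetry imposes two R\'enyi constraints on every binary test is known \cite{Zhu,Riess}, and both constraints also appear in \cite[Section V]{ALCKS}. Their effect on \eqref{eq:Gamma} is only to remove the points with $p+q_p>1$.

\begin{thm}\label{thm:sym}
Let $\sim$ be symmetric, with at least one pair of distinct neighbors. Put $p_0\coloneqq\frac{e^\eps+\delta}{e^\eps+1}\in(\delta,1)$ and
\[
\Gamma_{\mathsf{sym}}\coloneqq\eps+\frac{1}{\alpha-1}\log\min_{p\in(\delta,p_0]}h(p).
\]
Then every $(\alpha,\gamma)$-RDP mechanism is $(\eps,\delta)$-DP if and only if $\gamma\leq\Gamma_{\mathsf{sym}}$.
\end{thm}

The proof, given in Appendix~\ref{app:sym}, uses the same scaled test.

\begin{remark}
The function $h$ is convex, since each of its terms is the jointly convex function $a^\alpha b^{1-\alpha}$ evaluated at affine functions of $p$. Thus $\Gamma_{\mathsf{sym}}=\Gamma$ if and only if $h'(p_0)\geq0$. Writing $\psi(u)\coloneqq\alpha u^{\alpha-1}-(\alpha-1)u^\alpha$, we have
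\[
h'(p_0)=\psi\Big(\frac{\lambda+\delta}{\lambda\bar\delta}\Big)-\psi\Big(\frac{\bar\delta}{\lambda(\lambda+\delta)}\Big).
\]
As $\delta\to0$, this tends to $\psi(1)-\psi(\lambda^{-2})$, which is positive for $\eps>0$ because $\psi$ is strictly increasing on $[0,1]$. For fixed $\alpha$ and $\eps>0$, the two thresholds therefore agree for all sufficiently small $\delta$. They differ whenever $\alpha\delta\geq1$, since $p=1$ is then the only minimizer of $h$ (Appendix~\ref{app:closed}). For example, $(\alpha,\eps,\delta)=(2,0,\frac12)$ gives $\Gamma=\log2$ and $\Gamma_{\mathsf{sym}}=\log h(\frac34)=\log\frac73$.
\end{remark}

\section*{Conclusion}

The optimal conversion from RDP to DP follows from Jensen's inequality once the test is scaled to make the DP constraint tight. The more difficult of the two closed-form bounds follows from a tangent line at $e^\eps$, and the version obtained in this way can be inverted exactly. The scaled test also yields the exact threshold for symmetric neighboring relations.

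{\small
\begin{thebibliography}{99}
\bibitem{Mironov} I.~Mironov, ``R\'enyi differential privacy,'' in \emph{Proc. IEEE CSF}, 2017.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. TCC}, 2006.
\bibitem{DKMMN} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor, ``Our data, ourselves: Privacy via distributed noise generation,'' in \emph{Proc. EUROCRYPT}, 2006.
\bibitem{Abadi} M.~Abadi, A.~Chu, I.~Goodfellow, H.~B. McMahan, I.~Mironov, K.~Talwar, and L.~Zhang, ``Deep learning with differential privacy,'' in \emph{Proc. ACM CCS}, 2016.
\bibitem{ALCKS} S.~Asoodeh, J.~Liao, F.~P. Calmon, O.~Kosut, and L.~Sankar, ``Three variants of differential privacy: Lossless conversion and applications,'' arXiv:2008.06529, 2020.
\bibitem{HV} P.~Harremo\"es and I.~Vajda, ``On pairs of $f$-divergences and their joint range,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.
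\bibitem{SasonRenyi} I.~Sason, ``On the R\'enyi divergence, joint range of relative entropies, and a channel coding theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, 2016. arXiv:1501.03616.
\bibitem{Balle} B.~Balle, G.~Barthe, M.~Gaboardi, J.~Hsu, and T.~Sato, ``Hypothesis testing interpretations and R\'enyi differential privacy,'' in \emph{Proc. AISTATS}, 2020. arXiv:1905.09982.
\bibitem{Zhu} Y.~Zhu, J.~Dong, and Y.-X. Wang, ``Optimal accounting of differential privacy via characteristic function,'' in \emph{Proc. AISTATS}, 2022. arXiv:2106.08567.
\bibitem{Riess} A.~Riess, J.~F. Gomez, F.~P. Calmon, J.~A. Schnabel, and G.~Kaissis, ``Optimal conversion from R\'enyi differential privacy to $f$-differential privacy,'' arXiv:2602.04562, 2026.
\bibitem{CKS} C.~L. Canonne, G.~Kamath, and T.~Steinke, ``The discrete Gaussian for differential privacy,'' in \emph{Proc. NeurIPS}, 2020. arXiv:2004.00010.
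\bibitem{Sato} T.~Sato, ``Formalization of R\'enyi differential privacy in Isabelle/HOL (draft version),'' arXiv:2610.25636, 2026.
\bibitem{BH} J.~Bretagnolle and C.~Huber, ``Estimation des densit\'es: risque minimax,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~47, 1979.
\bibitem{Brocker} J.~Br\"ocker, ``A lower bound on arbitrary $f$-divergences in terms of the total variation,'' arXiv:0903.1765, 2009.
\bibitem{SasonF} I.~Sason, ``On $f$-divergences: Integral representations, local behavior, and inequalities,'' \emph{Entropy}, vol.~20, no.~5, 2018. arXiv:1804.06334.
\end{thebibliography}}

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\noindent\textbf{Lower bound:} Suppose that $D_\alpha(P\|Q)<\infty$ and that an event $A$ satisfies $\delta'\coloneqq P(A)-\lambda Q(A)\geq\delta$. Set
\begin{equation}\label{eq:test}
\phi\coloneqq\frac{\delta}{\delta'}\,\mathbf 1_A,\qquad p\coloneqq\EQ[\phi L],\qquad q\coloneqq\EQ[\phi].
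\end{equation}
Then $0\leq\phi\leq1$ and $p-\lambda q=\delta$. Also $q>0$, since $P(A)>0$ and $P\ll Q$. So $p\in(\delta,1]$ and $q=q_p$. Jensen's inequality under the probability measures $\phi\,\dd Q/q$ and $\bar\phi\,\dd Q/\bar q$ gives
\begin{equation}\label{eq:jensen}
\EQ[L^\alpha]=\EQ[\phi L^\alpha]+\EQ[\bar\phi L^\alpha]\geq q\Big(\frac pq\Big)^{\alpha}+\bar q\Big(\frac{\bar p}{\bar q}\Big)^{\alpha}.
\end{equation}
By \eqref{eq:dh}, this says that $D_\alpha(P\|Q)\geq d_\alpha(p\|q_p)\geq\Gamma$. If $\delta'>\delta$, then \eqref{eq:jensen} is strict, because $\bar\phi>0$ everywhere and $L$ is not $Q$-almost surely constant (as $P\neq Q$). Taking for $A$ a maximizer in \eqref{eq:hs}, we conclude that $\sE_\lambda(P\|Q)\geq\delta$ forces $D_\alpha(P\|Q)\geq\Gamma$, and that $\sE_\lambda(P\|Q)>\delta$ forces $D_\alpha(P\|Q)>\Gamma$.

\medskip
\noindent\textbf{Attainment:} Let $p$ minimize $h$, and take $P=\Ber(p)$ and $Q=\Ber(q)$, so that $\sE_\lambda(P\|Q)\geq p-\lambda q$. For $q=q_p$, we have $\sE_\lambda(P\|Q)\geq\delta$ and $D_\alpha(P\|Q)=\Gamma$. As $q\uparrow q_p$, we have $\sE_\lambda(P\|Q)>\delta$ and $D_\alpha(P\|Q)\to\Gamma$, so \eqref{eq:imp} fails for every $\gamma>\Gamma$.\hfill$\square$

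\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

\noindent\textbf{The bound $k$:} For every $t\geq0$,
\begin{equation}\label{eq:clip}
t^\alpha\geq\min\{t,\lambda\}^\alpha+\alpha\lambda^{\alpha-1}(t-\lambda)_+.
\end{equation}
Indeed, the two sides agree for $t\leq\lambda$, and for $t>\lambda$ the right side is the tangent to $t^\alpha$ at $\lambda$. Let $(P,Q)$ be the optimal pair $(\Ber(p),\Ber(q_p))$ of Appendix~\ref{app:main}. Its likelihood ratio takes the values $p/q_p>\lambda$ and $\bar p/\bar q_p<1$. Hence $\EQ[(L-\lambda)_+]=p-\lambda q_p=\delta$, and so $\EQ[\min\{L,\lambda\}]=\bar\delta$. Putting $t=L$ in \eqref{eq:clip}, taking expectations, and applying Jensen's inequality to the first term, we get
\[
e^{(\alpha-1)\Gamma}=\EQ[L^\alpha]\geq\bar\delta^\alpha+\alpha\delta\lambda^{\alpha-1}=e^{(\alpha-1)k}.
\]
Moreover $f\leq k$, because
\[
e^{(\alpha-1)f}=\bar\delta^\alpha\,\frac{1-\alpha\delta/\lambda}{(1-\delta/\lambda)^\alpha}+\alpha\delta\lambda^{\alpha-1}
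\]
and the fraction is at most $1$ by Bernoulli's inequality.

\medskip
\noindent\textbf{The bound $g$ and the case $\alpha\delta\geq1$:} As in \cite{ALCKS}, we keep only the first term $p^\alpha(p-\delta)^{1-\alpha}$ of $h$. Its logarithmic derivative is $\frac{p-\alpha\delta}{p(p-\delta)}$, so its unique minimizer on $(\delta,1]$ is $\min\{\alpha\delta,1\}$. If $\alpha\delta<1$, its minimum is $\delta/\zeta_\alpha$, which gives $\Gamma\geq g$. If $\alpha\delta\geq1$, its minimum is $\bar\delta^{1-\alpha}$, attained at $p=1$, where the second term of $h$ vanishes. In that case $p=1$ is the only minimizer of $h$, and $\Gamma=\eps-\log\bar\delta$.

\medskip
\noindent\textbf{The case $\delta=0$:} If $D_\alpha(P\|Q)=0$, then $P=Q$, so \eqref{eq:imp} holds for $\gamma=0$. It fails for every $\gamma>0$, since the pair $(\Ber(2\lambda q),\Ber(q))$ has $\sE_\lambda\geq\lambda q>0$, while $d_\alpha(2\lambda q\|q)\to0$ as $q\downarrow0$.\hfill$\square$

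\section{Proof of Theorem~\ref{thm:sym}}\label{app:sym}

Note that $p\leq p_0$ is equivalent to $p+q_p\leq1$.

\medskip
\noindent\textbf{Sufficiency:} Suppose that $\calM$ is $(\alpha,\gamma)$-RDP but not $(\eps,\delta)$-DP. Then some neighboring output distributions $P,Q$ and some event $A$ satisfy $P(A)-\lambda Q(A)>\delta$. We have the identity
\[
Q(A^c)-\lambda P(A^c)=P(A)-\lambda Q(A)+(\lambda-1)\big(P(A)+Q(A)-1\big).
\]
If $P(A)+Q(A)>1$, this identity and the symmetry of $\sim$ allow us to replace $(P,Q,A)$ by $(Q,P,A^c)$. So we may assume that $P(A)+Q(A)\leq1$. The test \eqref{eq:test} then has $p+q_p\leq1$, and the strict form of \eqref{eq:jensen} gives
\[
\gamma\geq D_\alpha(P\|Q)>d_\alpha(p\|q_p)\geq\Gamma_{\mathsf{sym}}.
\]

\noindent\textbf{Necessity:} We first show that
\begin{equation}\label{eq:order}
d_\alpha(q\|p)\leq d_\alpha(p\|q)\qquad\text{if }0<q<p\text{ and }p+q\leq1.
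\end{equation}
Let $c\coloneqq2\alpha-1>1$ and $\kappa(s)\coloneqq\sinh(cs)/\sinh s$. The numerator of $\kappa'$ is $c\cosh(cs)\sinh s-\sinh(cs)\cosh s$. It vanishes at $0$ and has derivative $(c^2-1)\sinh(cs)\sinh s>0$ for $s>0$, so $\kappa$ is increasing on $(0,\infty)$. For $a>b>0$, writing $a=\sqrt{ab}\,e^s$ and $b=\sqrt{ab}\,e^{-s}$ gives
\[
a^\alpha b^{1-\alpha}-b^\alpha a^{1-\alpha}=(a-b)\,\kappa\Big(\frac12\log\frac ab\Big).
\]
Applying this to $(a,b)=(p,q)$ and to $(a,b)=(\bar q,\bar p)$, we obtain
\[
e^{(\alpha-1)d_\alpha(p\|q)}-e^{(\alpha-1)d_\alpha(q\|p)}=(p-q)\bigg[\kappa\Big(\frac12\log\frac pq\Big)-\kappa\Big(\frac12\log\frac{\bar q}{\bar p}\Big)\bigg].
\]
The right side is nonnegative because $p\bar p-q\bar q=(p-q)(1-p-q)\geq0$. This proves \eqref{eq:order}.

Now let $\gamma>\Gamma_{\mathsf{sym}}$, and let $p$ minimize $h$ on $(\delta,p_0]$. By continuity, there is a $q\in(0,q_p)$ with $d_\alpha(p\|q)\leq\gamma$. Fix a dataset $x$ that has a neighbor other than itself. Let $\calM$ have output distribution $\Ber(p)$ on $x$ and $\Ber(q)$ on every other dataset. By \eqref{eq:order}, $\calM$ is $(\alpha,\gamma)$-RDP. It is not $(\eps,\delta)$-DP, since $p-\lambda q>\delta$.\hfill$\square$

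\end{document}
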